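\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}

\title{Invertibility and quasi-likelihood estimation for exponential GARCH models with long memory, leverage and heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The EGARCH and FIEGARCH models are fitted to data by running a nonlinear recursion for the volatility. The existing asymptotic theory of this procedure relies on contraction conditions, which exclude long memory. We treat models of all orders, with any memory parameter $d\in[0,1/2)$, under one explicit condition on the true parameter. This condition is necessary and sufficient for the Fisher information per observation to be finite. We prove that it implies invertibility, and that a quasi-likelihood estimator of the memory, ARMA and leverage parameters is asymptotically normal at rate $\sqrt n$. The returns need not have any finite moment. We also show that the usual recursion can diverge in an invertible model, and that restarting it repairs this defect.
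\end{abstract}

\section{Introduction}

Series of financial returns have three well documented properties. Their absolute values remain correlated over very long lags, their distribution has heavy tails, and a fall in price raises future volatility more than a rise does (leverage). To account for them, one writes the return as $Y_t=e^{X_t}Z_t$, where $\{Z_t\}$ is i.i.d.\ and the log-volatility $X_t$ is determined before time $t$. In the EGARCH model of Nelson \cite{Nelson}, $\{X_t\}$ is an ARMA process driven by $\theta Z_t+\gamma|Z_t|$. In the FIEGARCH model of Bollerslev and Mikkelsen \cite{BM}, it is fractionally integrated, and all three properties can be present.

Inference for such models can be based on empirical moments. Partial sums of powers were studied in \cite{SV} when all moments are finite. Kulik and Soulier \cite{KS} considered regularly varying $Z_t$ and a Gaussian log-volatility, with or without leverage. They found that sample covariances converge more slowly than $\sqrt n$, with a rate and a limit law that depend on the tails, the memory and the leverage. These are the features one wishes to estimate. In an EGARCH model with regularly varying $Z_t$ the situation is worse, since the returns typically have no finite moment. The Whittle estimator of \cite{Zaffaroni} avoids this problem, but it uses only the second order properties of $\log Y_t^2$ and does not recover the volatility.

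The method used in practice since \cite{Nelson,BM} is quasi-maximum likelihood. One substitutes $Y_te^{-X_t}$ for $Z_t$ in the equation for the volatility, and runs the resulting recursion from arbitrary initial values. Two questions must be answered to justify this. Is the model invertible, that is, do past returns determine the volatility? And is the estimator asymptotically normal?

Answers are available for short memory. Straumann and Mikosch \cite{SM} proved invertibility and consistency for EGARCH(1,1) under a contraction condition. Wintenberger \cite{Wintenberger} proved asymptotic normality for the same model when $\gamma\ge|\theta|$, the estimator being restricted to a set on which such a condition holds uniformly; see also \cite{BGKW}. Sorokin \cite{Sorokin} studied necessary and sufficient conditions for the convergence of first order recursions and showed that it can fail. Sufficient conditions for invertibility at higher orders are given in \cite{MM}. Contraction forces the initial values to be forgotten exponentially fast, so it cannot hold under long memory. To our knowledge, both questions have remained open for FIEGARCH, where the estimator has been studied by simulation \cite{LP}. The recent likelihood theory of \cite{ZX} concerns a fractional volatility with its own noise, for which no recursion has to be inverted.

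Our first aim is to prove invertibility for EGARCH and FIEGARCH models of all orders. The only restriction on the parameters is Condition (S) below, which is equivalent to the finiteness of the information per observation. It bears on the true value alone, and it allows $|\theta|>\gamma$. Under (S), the usual recursion converges to the volatility with positive probability. This probability is one in some standard cases, and is less than one in others.

Our second aim is estimation under the same condition. Whenever the recursion converges, the ordinary quasi-likelihood has a local maximizer which is asymptotically normal at rate $\sqrt n$. A preliminary search over starting times and over a grid then gives an estimator with the same limit law, unconditionally and over an arbitrary compact parameter set. We do not prove that the global maximizer of the ordinary quasi-likelihood is consistent, and we do not claim that (S) is necessary for invertibility.

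The proofs use the mean of the feedback from past returns. Once this mean is moved to the left-hand side, the linearized error equation has summable coefficients, even under long memory. It is then a bilinear equation of the type studied in \cite{GRS,GS}, from which we take the form of the second moment condition. Treating the recursion as function valued is an idea of \cite{SM}; we use a Sobolev space so that martingale inequalities apply. The union bound over a grid follows \cite{BC}.

Section~\ref{sec:model} presents the model and Condition (S). Invertibility is the subject of Section~\ref{sec:inv}, and estimation that of Section~\ref{sec:est}. All proofs are in Section~\ref{sec:proofs}. The Appendix collects estimates for fractional filters and the classical results that we use.

\subsection*{A note on the terminology}
The word invertibility is used in the literature for two different properties. Here a model is \emph{invertible} if $X_t$ is a measurable function of $\{Y_u,u<t\}$. A recursion \emph{tracks} the volatility if its error tends to zero. Since $X_t$ is the logarithm of the volatility and not of its square, our $\theta$ and $\gamma$ are half of the usual ones. ``With high probability'' means with probability tending to one as $n\to\infty$.

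\section{Model description, assumptions and stability}\label{sec:model}

Let $\{Z_t,t\in\mathbb Z\}$ be i.i.d.\ and $\F_t=\sigma(Z_u,u\le t)$. Put $G_t=\theta Z_t+\gamma|Z_t|$ and $m=\E[G_0]$. Let $\Phi$ and $\Psi$ be real polynomials of given orders, with $\Phi(0)=\Psi(0)=1$ and no zero in the closed unit disc. For $0\le d<1/2$ define
\[
\pi(z)=(1-z)^d\,\frac{\Phi(z)}{\Psi(z)}=\sum_{j\ge0}\pi_jz^j,\qquad \frac1{\pi(z)}=\sum_{j\ge1}c_jz^{j-1}.
\]
The model is
\begin{equation}\label{eq:model}
Y_t=e^{X_t}Z_t,\qquad X_t=\mu+\sum_{j\ge1}c_j\zeta_{t-j},
\end{equation}
where $\zeta_t=G_t$ if $d=0$ (EGARCH) and $\zeta_t=G_t-m$ if $d>0$ (FIEGARCH, with Hurst index $d+1/2$). In both cases
\begin{equation}\label{eq:ar}
\sum_{j\ge0}\pi_jX_{t-j}=\omega+G_{t-1},
\end{equation}
with $\omega=\pi(1)\mu$ if $d=0$ and $\omega=-m$ if $d>0$.

Let $\beta$ collect $\theta$, $\gamma$, the coefficients of $\Phi$ and $\Psi$ and, in the long memory case, $d$. In the short memory case the parameter is $\vartheta=(\beta,\omega)$, and $\mu$ stands for $\omega/\pi(1)$. In the long memory case it is $\vartheta=(\beta,\omega,\mu)$, where $\omega$ is left free because the law of $Z_0$ is unknown. The true value is $\vartheta_0$. We write $\pi_j(\beta)$, $G_t(\beta)$ and $d(\beta)$ for a generic parameter; without an argument these symbols refer to the true one.

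\begin{assumption}\label{a:1}
The support of $Z_0$ is $\mathbb R$, $\E[|Z_0|^{p_0}]<\infty$ for some $p_0>2$, $\E[\log^2|Z_0|]<\infty$, and $\var(G_0)>0$.
\end{assumption}

Define $b_j$ by the expansion $1/\{\pi(z)+mz\}=\sum_{j\ge0}b_jz^j$ at the origin. Our condition is
\begin{equation}\tag{S}
\pi(z)+mz\ne0\ \text{ for }|z|\le1,\qquad \var(G_0)\sum_{j\ge0}b_j^2<1 .
\end{equation}

To interpret it, write $G_{t-1}=(\theta Y_{t-1}+\gamma|Y_{t-1}|)e^{-X_{t-1}}$ in \eqref{eq:ar}, and differentiate with respect to $\omega$, keeping the returns and $\{X_u,u\le0\}$ fixed. The derivative $w_t$ of $X_t$ satisfies $w_0=0$ and
\[
\sum_{j<t}\pi_jw_{t-j}+G_{t-1}w_{t-1}=1,\qquad t\ge1.
\]
The Fisher information about $\omega$ in the conditional likelihood is proportional to $\sum_{t\le n}\E[w_t^2]$.

\begin{prop}\label{p:sharp}
Under Assumption~\ref{a:1}, $\sup_nn^{-1}\sum_{t\le n}\E[w_t^2]<\infty$ if and only if (S) holds.
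\end{prop}

\begin{example}\label{ex:S}
For EGARCH(1,1), $\pi(z)=1-\varphi z$ and $b_j=(\varphi-m)^j$, so that (S) reads $\E[(\varphi-G_0)^2]<1$. This is the moment condition which is assumed in \cite{Wintenberger} in addition to contraction.

For $\pi(z)=(1-z)^d$ and $0<m\le d$, we have $|\pi(z)+mz|\ge m$ on the disc and $0\le b_j\le c_{j+1}$. Hence (S) holds if $\var(G_0)<\Gamma(1-d)^2/\Gamma(1-2d)$. This bound is about $0.48$ for $d=0.4$.

For any $d$, $\Phi$ and $\Psi$, (S) holds if $m>0$ and $(\theta,\gamma)$ is small enough. Indeed $|\pi(z)+mz|\ge c|\pi(z)|$ on the disc for small $m>0$, because near $z=1$ both terms lie in a sector $|\arg|\le\pi/3$.
\end{example}

\section{Invertibility}\label{sec:inv}

For a starting time $s\ge1$, define $\hat X_t=\hat X_t(\vartheta,s)$ by $\hat X_t=\mu$ for $t\le s$ and
\begin{equation}\label{eq:rec}
\sum_{j\ge0}\pi_j(\beta)\hat X_{t-j}=\omega+(\theta Y_{t-1}+\gamma|Y_{t-1}|)\,e^{-\hat X_{t-1}},\qquad t>s.
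\end{equation}
This amounts to setting the innovations $\zeta_u$, $u<s$, to zero. The usual choice is $s=1$. The tracking event is
\[
\mathcal T_s=\{\hat X_t(\vartheta_0,s)-X_t\to0\ \text{ as }t\to\infty\}.
\]

\begin{thm}\label{t:inv}
Let Assumption~\ref{a:1} and (S) hold. Then $\PP(\mathcal T_1)>0$ and $\PP(\bigcup_s\mathcal T_s)=1$. Moreover the model is invertible.
\end{thm}

In particular, if $Z_0$ is standardized, $e^{2X_t}$ is the conditional variance of $Y_t$ given the past returns. Whether a single starting time is enough depends on the model.

\begin{prop}\label{p:track}
Let Assumption~\ref{a:1} hold and $\gamma\ge|\theta|$.
\begin{enumerate}
\item[(i)] If $\pi(z)=1-\varphi z$ with $0\le\varphi<1$, and (S) holds, then $\PP(\mathcal T_1)=1$.
\item[(ii)] Let $d>0$, $\pi_j\le0$ for all $j\ge1$, and $a=-\pi_1>0$. If $\E[e^{G_0/a}]\le1+3m/(2a)$, then (S) holds and $\PP(\mathcal T_1)=1$.
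\item[(iii)] If $Z_0$ is standard Gaussian, $\gamma>|\theta|$ and $c_2<0$, then $\hat X_t(\vartheta_0,1)-X_t$ is unbounded with positive probability.
\end{enumerate}
\end{prop}

For $\pi(z)=(1-z)^d$ and standard Gaussian $Z_0$, (ii) applies if $|\theta|\le\gamma\le d/4$. By convexity it suffices to check the case $\theta=\gamma=d/4$, where the two sides are $1.284$ and $1.299$. By Example~\ref{ex:S}, (iii) is compatible with (S), with short or long memory.

\section{Quasi-likelihood estimation}\label{sec:est}

We observe $Y_1,\dots,Y_n$. Given a function $\ell$, the negative quasi-log-likelihood is
\[
L_n(\vartheta,s)=\sum_{t=1}^n\ell\big(\log|Y_t|-\hat X_t(\vartheta,s)\big).
\]
Put $\xi_t=\log|Z_t|$, $\psi_t=\ell'(\xi_t)$, $\psi_t'=\ell''(\xi_t)$ and $H_t=\max_{1\le i\le3}\sup_{|x|\le1}|\ell^{(i)}(\xi_t+x)|$.

\begin{assumption}\label{a:2}
The parameter set $\Theta$ is compact and $\vartheta_0$ is an interior point. On $\Theta$, $\Phi$ and $\Psi$ have no zero in the closed unit disc and, in the long memory case, $0<d(\beta)<1/2$. The true polynomials have no common zero, and at least one of them has full degree.
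\end{assumption}

\begin{assumption}\label{a:3}
The function $\ell$ is $C^3$, $\ell''>0$, $\E[\psi_0]=0$ and $\E[H_0^2]<\infty$.
\end{assumption}

The condition $\E[\psi_0]=0$ only fixes the scale of $Z_0$, which can be absorbed in the parameters. Define
\[
U_t=\nabla_{(\beta,\omega)}\Big\{\omega+G_{t-1}(\beta)-\sum_{j\ge0}\pi_j(\beta)X_{t-j}\Big\}\Big|_{\vartheta_0}.
\]
We will see that, under (S), the equation
\begin{equation}\label{eq:dot}
\sum_{j\ge0}\pi_j\dot X_{t-j}+G_{t-1}\dot X_{t-1}=U_t
\end{equation}
has a stationary, square integrable, $\F_{t-1}$-measurable solution, and that $\Sigma=\E[\dot X_0\dot X_0^{\top}]$ is positive definite. Let $\varsigma^2=\E[\psi_0^2]/\E[\psi_0']^2$. Let $D_n$ be the diagonal matrix with entries $n^{-1/2}$ for $\beta$ and $\omega$ and, in the long memory case, $n^{d-1/2}$ for $\mu$. The property that we establish for an estimator $\hat\vartheta_n$ is
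\begin{equation}\label{eq:clt}
D_n^{-1}(\hat\vartheta_n-\vartheta_0)=O_P(1),\qquad
\sqrt n\,(\hat\beta_n-\beta_0)\xrightarrow{d}N\big(0,\varsigma^2[\Sigma^{-1}]_{\beta\beta}\big).
\end{equation}
In the short memory case, the proofs give $\sqrt n(\hat\vartheta_n-\vartheta_0)\xrightarrow{d}N(0,\varsigma^2\Sigma^{-1})$ for the whole vector.

\subsection{The ordinary quasi-likelihood}

Let $\mathcal B_n=\{\vartheta:|D_n^{-1}(\vartheta-\vartheta_0)|\le n^\epsilon\}$.

\begin{thm}\label{t:local}
Let Assumptions~\ref{a:1}--\ref{a:3} and (S) hold, and let $\epsilon>0$ be small enough. Let $\hat\vartheta_n$ minimize $L_n(\cdot,1)$ over $\mathcal B_n$. Then, conditionally on $\mathcal T_1$, \eqref{eq:clt} holds. In particular, $\hat\vartheta_n$ is then a local minimizer of $L_n(\cdot,1)$ with high probability.
\end{thm}

The conditioning disappears in cases (i) and (ii) of Proposition~\ref{p:track}.

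\subsection{A two-step estimator}

The following estimator needs neither $\mathcal T_1$ nor any prior knowledge of $\vartheta_0$.

\emph{Step 1.} Let $(\tilde\vartheta,\tilde s)$ minimize $L_n(\vartheta,s)$ over $s\le\log n$ and over a grid. The grid consists of the points of $\Theta$ at which $\omega$ and the coordinates of $\beta$ are multiples of $n^{-1/2}$ and, in the long memory case, $\mu$ is a multiple of $n^{d(\beta)-1/2}$. Put $\tilde X_t=\hat X_t(\tilde\vartheta,\tilde s)$.

\emph{Step 2.} Let $N=\lceil\sqrt n\rceil$. Run \eqref{eq:rec} for $t>N$, from the initial values $\hat X_t=\mu$ for $t\le0$ and $\hat X_t=\tilde X_t$ for $1\le t\le N$. Let $\hat\vartheta_n$ minimize $\sum_{t=N+1}^n\ell(\log|Y_t|-\hat X_t)$ over
\[
\big\{\vartheta\in\Theta:\ |\tilde D_n^{-1}(\vartheta-\tilde\vartheta)|\le e^{\sqrt{\log n}}\big\},
\]
where $\tilde D_n$ is $D_n$ with $d(\tilde\beta)$ in place of $d$.

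\begin{thm}\label{t:global}
Let Assumptions~\ref{a:1}--\ref{a:3} and (S) hold, and assume that
\begin{equation}\label{eq:exp}
\E\big[\exp\{(H_0+|\ell(\xi_0)|)^\delta\}\big]<\infty\quad\text{for some }\delta>0.
\end{equation}
Then the two-step estimator satisfies \eqref{eq:clt}. Moreover, there is a constant $A$ such that $\sum_{t\le n}(\tilde X_t-X_t)^2\le(\log n)^A$ with high probability.
\end{thm}

No stability is required at the other points of $\Theta$, where the recursion may be chaotic or explosive.

\begin{example}
The Gaussian quasi-likelihood is $\ell(v)=e^{2v}/2-v$. Then $\E[Z_0^2]=1$ and $\varsigma^2=(\E[Z_0^4]-1)/4$. Assumption~\ref{a:3} requires a finite fourth moment, and \eqref{eq:exp} holds for the Gaussian and generalized error distributions of \cite{Nelson}.
\end{example}

\begin{example}
The Student quasi-likelihood $\ell(v)=\frac{\nu+1}2\log(1+e^{2v}/\nu)-v$ has bounded derivatives. Under Assumption~\ref{a:1}, \eqref{eq:exp} holds as soon as $Z_0$ has a bounded density. Thus $Z_0$ may have regularly varying tails with any index $\alpha>2$. If in addition $\gamma>|\theta|$, then $\E[|Y_0|^r]=\infty$ for all $r>0$. The rate $\sqrt n$ and the Gaussian limit hold whatever the tail index and the memory, so that no dichotomy of the kind found in \cite{KS} arises.
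\end{example}

\section{Proofs}\label{sec:proofs}

A sequence $\{x_t\}$ is predictable if $x_t$ is $\F_{t-1}$-measurable. We put $\eta_t=G_t-m$ and $\chi(x)=e^{-x}-1+x$. The exponent $\kappa\in(0,1/2)$ is that of \eqref{eq:coef}.

\subsection{The error equation and its stability}

Suppose that $\hat X_u=\mu$ for $u\le0$ and that \eqref{eq:rec} holds at a time $t\ge2$. By \eqref{eq:ar}, the errors $x_u=\hat X_u-X_u$, $u\ge1$, satisfy
\begin{equation}\label{eq:err}
\sum_{j<t}\pi_j(\beta)x_{t-j}+G_{t-1}(\beta)\{x_{t-1}-\chi(x_{t-1})\}=F_t(\vartheta),
\end{equation}
where
\begin{align*}
F_t(\vartheta)&=\omega-\omega_0+M_t(\beta)+\sum_{j\ge t}\pi_j(\beta)(X_{t-j}-\mu),\\
M_t(\beta)&=G_{t-1}(\beta)-G_{t-1}-\sum_{j\ge0}\{\pi_j(\beta)-\pi_j\}X_{t-j}.
\end{align*}
We write $R_t=F_t(\vartheta_0)$ and $A_t=-\sum_{j\ge t}\pi_j$. Both are estimated in the Appendix.

Suppose that \eqref{eq:err} holds for all $t>\tau$, with parameter $\vartheta_t$ at time $t$. Then $x_t\one_{\{t\ge\tau\}}$, taken to be $0$ at $t=0$, satisfies the same equation for all $t\ge1$, with right-hand side
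\begin{equation}\label{eq:restart}
f_t^\tau=x_\tau\one_{\{t=\tau\}}+\Big\{F_t(\vartheta_t)-\sum_{1\le u<\tau}\pi_{t-u}(\beta_t)x_u\Big\}\one_{\{t>\tau\}}.
\end{equation}

Let $k$ be the dimension of $\vartheta$. Parametrize $\mathcal B_n$ by $\vartheta(v)=\vartheta_0+n^\epsilon D_nv$, $|v|\le1$. Let $\mathbb S$ be the Sobolev space $H^k$ of the unit ball, with norm $|\cdot|$ scaled so that $|1|=1$. It is a Hilbert space in which $|xy|\le C|x||y|$ and $\sup_v|x(v)|\le C|x|$. Smooth functions of $\vartheta(\cdot)$ are elements of $\mathbb S$, and real numbers are identified with constant functions.

For predictable $\mathbb S$-valued sequences on a finite time interval, with $x_0=0$, put $\|x\|_r=(\E\sum_t|x_t|^r)^{1/r}$ and
\begin{align*}
(\mathcal Ax)_t&=\sum_{j<t}\pi_jx_{t-j}+G_{t-1}x_{t-1},\\
(\mathcal N_\delta x)_t&=\sum_{j<t}\pi_j(\beta_t)x_{t-j}+G_{t-1}(\beta_t)\{x_{t-1}-\chi(P_\delta x_{t-1})\}.
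\end{align*}
Here $P_\delta$ is the projection on the ball of radius $\delta$ of $\mathbb S$, and each $\vartheta_t$ is either $\vartheta(\cdot)$ or a fixed point of $\mathcal B_n$. The equation $\mathcal N_\delta\bar x=f^\tau$ is solved recursively. By induction, $\bar x_t=x_t$ for $t\ge\tau$ as long as either of the two sequences stays in the ball of radius $\delta$.

\begin{lem}\label{l:stab}
Under Assumption~\ref{a:1} and (S), there exist $p\in(2,1/d)$ and constants $\delta_0,C>0$, not depending on the time interval, such that for $r\in\{2,p\}$, $\delta\le\delta_0$, large $n$, and $x,x'$ of finite norm,
\begin{gather*}
\|x\|_r\le C\|\mathcal Ax\|_r,\qquad
\|(\mathcal N_\delta-\mathcal A)x\|_r\le C(\delta+n^{\epsilon-1/2})\|x\|_r,\\
\|x-x'\|_r\le C\|\mathcal N_\delta x-\mathcal N_\delta x'\|_r .
\end{gather*}
Moreover, \eqref{eq:dot} has a stationary predictable solution in $L^p$.
\end{lem}

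\begin{proof}
By Wiener's lemma, $\sum_j|b_j|<\infty$. Choose $p$ so close to $2$ that
\[
\rho^2=(p-1)\,\E[|\eta_0|^p]^{2/p}\sum_jb_j^2<1 .
\]
If $f=\mathcal Ax$, then
\begin{equation}\label{eq:bil}
x_t=\sum_{j<t}b_jf_{t-j}-\sum_{j<t}b_j\eta_{t-j-1}x_{t-j-1}.
\end{equation}
The terms of the last sum are martingale differences, and $\eta_u$ is independent of $x_u$. By \eqref{eq:rio} and Young's inequality in $\ell^{r/2}$, this sum has norm at most $\rho\|x\|_r$. Hence $(1-\rho)\|x\|_r\le\|f\|_r\sum_j|b_j|$.

The map $\chi\circ P_\delta$ is Lipschitz on $\mathbb S$ with constant $C\delta$. We also have $|\pi_j(\beta_t)-\pi_j|\le Cn^{\epsilon-1/2}(1+j)^{-1-\kappa}$ and $|G_u(\beta_t)-G_u|\le Cn^{\epsilon-1/2}|Z_u|$. Thus $\mathcal N_\delta-\mathcal A$ vanishes at $0$ and is Lipschitz with constant $C(\delta+n^{\epsilon-1/2})$. This gives the other two inequalities.

Finally, the two-sided version of the right-hand side of \eqref{eq:bil}, with $f=U$, is a contraction on stationary predictable sequences in $L^p$. Its fixed point solves \eqref{eq:dot}.
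\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Sufficiency follows from Lemma~\ref{l:stab}. Conversely, let $\sigma^2=\var(G_0)$ and $\bar b_t=\sum_{j<t}b_j$. The identity \eqref{eq:bil} is algebraic, and gives
\[
\E[w_t^2]=\bar b_t^2+\sigma^2\sum_{j<t}b_j^2\,\E[w_{t-j-1}^2].
\]
If the averages are bounded, then $W(x)=\sum_t\E[w_t^2]x^t\le C/(1-x)$ on $(0,1)$. Hence $\sigma^2\sum b_j^2\le1$, and $\pi(z)+mz$ has no zero in the closed disc except possibly at $1$. By the Cauchy--Schwarz inequality,
\[
W(x)\Big(1-\sigma^2x\sum_jb_j^2x^j\Big)=\sum_{t\ge1}\bar b_t^2x^t\ge\frac{x}{(1-x)\{\pi(x)+mx\}^2}.
\]
Letting $x\uparrow1$ gives $\pi(1)+m\ne0$ and $\sigma^2\sum b_j^2<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:inv}}

Let $e_t=\hat X_t(\vartheta_0,1)-X_t$. For a fixed $\tau$, the sequence $f^\tau$ associated with $e$ is $\F_{\tau-1}$-measurable. Let $\bar e$ solve $\mathcal N_{\delta_0}\bar e=f^\tau$ with $\vartheta_t\equiv\vartheta_0$. If $\sum_t|\bar e_t|^p\le\delta_0^p$, then $\bar e_t=e_t$ for $t\ge\tau$ and $\mathcal T_1$ occurs. Apply Lemma~\ref{l:stab} to $\one_Bf^\tau$, $B\in\F_{\tau-1}$, and let the time interval increase. By Markov's inequality,
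\begin{equation}\label{eq:track}
\PP(\mathcal T_1^c\mid\F_{\tau-1})\le C\sum_t|f_t^\tau|^p .
\end{equation}

For $\tau=1$ we have $f^1=(\mu_0-X_1,R_2,R_3,\dots)=\sum_{i\ge0}\zeta_{-i}g_i$, with deterministic $g_i\in\ell^p$. The series converges in $L^p(\ell^p)$: absolutely if $d=0$, and by \eqref{eq:R} and martingale convergence if $d>0$. The support of $G_0$ is an interval containing $0$ and $m$, so $0$ is in the support of $\zeta_0$. The tail of the series is small with positive probability, and so, independently, are its first terms. Therefore $f^1$ lies in any given ball around $0$ in $\ell^p$ with positive probability, and \eqref{eq:track} yields $\PP(\mathcal T_1)>0$. The events $\mathcal T_s$ are the shifts of $\mathcal T_1$, so their union has probability one by ergodicity.

To prove invertibility, let $\mathcal Y_t=\sigma(Y_u,u\le t)$ and $X_t^*=\E[X_t\mid\mathcal Y_{t-1}]$. Put $O_t=\log|Y_t|-\E[\xi_0]$ and $h_t=\arctan(\hat X_t(\vartheta_0,1)-X_t^*)$. Then $(O_t-X_t^*)h_t$ and $(O_t-X_t)h_t$ are $L^2$-bounded martingale differences, for $\{\mathcal Y_t\}$ and $\{\F_t\}$ respectively. Subtracting, we get
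\[
\frac1n\sum_{t\le n}(X_t-X_t^*)h_t\to0\quad\text{almost surely.}
\]
On $\mathcal T_1$, the ergodic theorem shows that the limit is also $\E[(X_0-X_0^*)\arctan(X_0-X_0^*)]$. Since $\PP(\mathcal T_1)>0$, we conclude that $X_0=X_0^*$. \qed

\subsection{Proof of Proposition~\ref{p:track}}

Here $G_t\ge0$.

(i) The error is the Markov chain $e_{t+1}=\varphi e_t+G_t(e^{-e_t}-1)$. If $e_t<0$, then $e_{t+1}\ge\varphi e_t$, so the chain reaches $[-B,\infty)$ for any $B>0$. If $e_t>0$, then $\varphi e_t-G_t\le e_{t+1}\le\varphi e_t$. From a point above $B$, the chain thus decreases geometrically until it leaves $(B,\infty)$. At each step it jumps below $-B$ with probability at most $m/(B+\varphi e_t)$, and these bounds add up to $O(1/B)$.

Hence, for large $B$, the chain reaches $[-B,B]$ with probability at least $1/2$ from any point. From there, a run of small values of $G_t$ brings it close to $0$, with probability bounded below. Then \eqref{eq:track} applies with $\sum_t|f_t^\tau|^p=|e_\tau|^p$. The probability of tracking is therefore bounded below uniformly in the initial point, and L\'evy's zero-one law concludes.

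(ii) Put $G'=G_0/a$ and $m'=m/a$. The assumption reads $\E[\chi(-G')]\le m'/2$, and it implies $\E[G'^2]\le m'$. Thus $0<m\le a\le1$, and $\{b_j\}$ is a defective renewal sequence, with $0\le b_j\le1$ and $\sum b_j=1/m$. Since $\var(G_0)<am\le m$, (S) holds.

For real $x$ and $y=e^{-x}-1$, we claim that
\[
\E[\chi(x+G'y)]-\chi(x)=(1+y)\,\E[\chi(yG')]-y^2m'\le0 .
\]
The equality is a direct computation. For $y<0$, the inequality follows from $\chi(yG')\le y^2\chi(-G')$. For $y\ge0$, use $\chi(u)\le u^2/(1+u)$ to bound the middle expression by
\[
y^2\,\E\Big[\frac{G'(G'-1)}{1+yG'}\Big]\le\frac{y^2\,\E[G'(G'-1)]}{1+y}\le0 .
\]

By \eqref{eq:err}, $e_t$ is a convex combination of three kinds of terms: $e_{t-1}+a^{-1}G_{t-1}(e^{-e_{t-1}}-1)$ with weight $a$; $e_{t-j}$ with weight $-\pi_j$, for $2\le j<t$; and $R_t/A_t$ with weight $A_t$. Since $\chi$ is convex, $v_t=\E[\chi(e_t)\mid\F_0]$ satisfies
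\[
\sum_{j<t}\pi_jv_{t-j}\le A_t\,\chi(R_t/A_t)=O(t^{d-1+2\epsilon}),\qquad t\ge2 .
\]
We used \eqref{eq:A} and \eqref{eq:Rpath}, and the constants are $\F_0$-measurable. As $0\le c_j\le Cj^{d-1}$, this gives $v_t=O(t^{2d-1+2\epsilon})$, hence $\E[|e_t|\mid\F_0]=O(t^{d-1/2+\epsilon})$. The $\ell^p$ norm of $f^\tau$ is at most
\[
|e_\tau|+\Big(\sum_{t>\tau}|R_t|^p\Big)^{1/p}+C\sum_{u<\tau}(\tau-u)^{1/p-1-d}|e_u| .
\]
Since $d<1/p$, its conditional mean is $O(\tau^{1/p-1/2+\epsilon})$, which tends to $0$ for small $\epsilon$. We conclude by \eqref{eq:track}.

(iii) We have $e_t=i_t+\sum_{j=1}^{t-1}c_jJ_{t-j}$, where $J_u=G_u(e^{-e_u}-1)$ and $i_t=-\sum_{j\ge t}c_j\zeta_{t-j}$. By summation by parts, $\sup_t|i_t|<\infty$ almost surely. Put $\bar c=\sup_j|c_j|$, $C_0=2\bar c+4/|c_2|$ and $\Xi_t=\sup_u|i_u|+\sum_{u<t}|J_u|$. Say that time $t$ has level $x$ if $e_t=-x$ and $\Xi_t\le C_0x$. Taking $G_0$ large shows that, with positive probability, time $1$ has an arbitrarily large level.

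Suppose that $t$ has a large level $x$. Except with conditional probability $O(1/x)$, we have $G_t\ge e^{-x/2}$ and $G_{t+1}\le x$. Then $J_t\ge e^{x/2}-1$, so $e_{t+1}>0$ and $-x\le J_{t+1}\le0$. It follows that $e_{t+2}\le c_2J_t/2$ and $\Xi_{t+2}\le2J_t$. Thus $t+2$ has a level at least $2x$. The exceptional probabilities are summable along a doubling sequence, which proves the claim. \qed

\subsection{A quadratic expansion}

Assumptions~\ref{a:1}--\ref{a:3} and (S) are in force from now on. Let $V_t$ be the $\omega$-coordinate of $\dot X_t$; it solves \eqref{eq:dot} with right-hand side $1$. Put $\Delta=(\beta-\beta_0,\omega-\omega_0)$ and $u_t=(\mu-\mu_0)A_t+R_t$. Fix $a\in(0,1)$, let $N=\lceil n^a\rceil$, and define
\[
y_t=(\Delta^\top\dot X_t+u_tV_t)\one_{\{t>N\}},\qquad
Q_n(\vartheta)=\sum_{t=N+1}^n\big(-\psi_ty_t+\tfrac12\psi_t'y_t^2\big).
\]
Let $\Omega_n=\{K_\epsilon\le n^\epsilon\}$, with $K_\epsilon$ as in \eqref{eq:Rpath}. Then $\Omega_n\in\F_0$ and $\PP(\Omega_n)\to1$.

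\begin{prop}\label{p:exp}
There is $c>0$ such that the following holds for all small $\epsilon$ and large $n$. Let $x$ be a predictable $\mathbb S$-valued sequence which satisfies \eqref{eq:err} with parameter $\vartheta(\cdot)$ for $N<t\le n$, and with parameter $\vartheta(\cdot)$ or a fixed point of $\mathcal B_n$ for $N/2<t\le N$. Then, on $\Omega_n\cap\{\sum_{t\le N}|x_t|^2\le n^\epsilon\}$ and outside an event of probability at most $n^{-c}$,
\[
\sup_{\mathcal B_n}\Big|\sum_{t=N+1}^n\{\ell(\xi_t-x_t)-\ell(\xi_t)\}-Q_n\Big|\le n^{-c}.
\]
\end{prop}

\begin{proof}
Call a quantity negligible if it is $O(n^{C\epsilon-c'})$ for some $C,c'>0$ not depending on $\epsilon$.

\emph{A time at which the error is small.} Let $E_t=\sum_{i<t}(1+i)^{-(1+\kappa)/2}|x_{t-i}|$. Suppose that $\sum_{t\le N}|x_t|^2\le n^\epsilon$. Splitting at $i=\sqrt N$ and using the Cauchy--Schwarz inequality, we see that the average of $E_t$ over $N-\sqrt N<t\le N$ is $O(n^{\epsilon/2}N^{-\kappa/4})$. Let $\tau$ be the first time in this window at which $E_t\le N^{-\kappa/5}$. Put $\tau=\infty$ and $f^\tau=0$ if there is no such time or if $\Omega_n$ fails. Then $\tau\le N$ on the event considered, and $f^\tau$ is predictable.

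For $u<\tau<t$ we have $t-u\ge\max(t-\tau,\tau-u+1)$. Hence, by \eqref{eq:coef}, the terms of \eqref{eq:restart} that involve $x$ have $\ell^2$ norm at most $CE_\tau\le CN^{-\kappa/5}$.

\emph{The error remains small.} By Taylor's formula and \eqref{eq:coef},
\begin{equation}\label{eq:taylor}
\E\big[|F_t(\vartheta_t)-\Delta^\top U_t-u_t|^p\big]^{1/p}\le Cn^{\epsilon-1/2}t^{-\kappa},\qquad t\le n,
\end{equation}
where $\Delta$ and $u_t$ are evaluated at $\vartheta_t$. On $\Omega_n$, by \eqref{eq:A} and \eqref{eq:Rpath}, the sequence $u_t$ and the coordinates of $\Delta$ all satisfy
\begin{equation}\label{eq:slow}
|g_t|+t|g_{t+1}-g_t|\le Cn^{2\epsilon}t^{-1/2},\qquad t\le n .
\end{equation}
It follows that $\|f^\tau\|_2=O(n^{3\epsilon})$. Since $p>2$ and $\tau>N/2$, it also follows that $\|f^\tau\|_p=O(n^{2\epsilon-2c_1})$ for some $c_1\in(0,1/4)$.

Let $\delta=n^{-c_1}$ and $\mathcal N_\delta\bar x=f^\tau$. By Lemma~\ref{l:stab} and Markov's inequality, the probability that $\max_t|\bar x_t|>\delta$ is negligible. Outside this event, $x_t=\bar x_t$ for $t\ge\tau$. The lemma also shows that $\|\bar x\|_2=O(n^{3\epsilon})$ and that $\|\mathcal A\bar x-f^\tau\|_2$ is negligible.

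\emph{Linear approximation.} Let $W_t$ be a coordinate of $\dot X_t$ and $U'_t$ the corresponding coordinate of $U_t$. Let $g_t$ be $\F_0$-measurable, vanish for $t\le N$ and satisfy \eqref{eq:slow} for $t>N$. By \eqref{eq:dot}, for $t>N$,
\[
\mathcal A(gW)_t-g_tU'_t=\sum_{j\ge1}\pi_j(g_{t-j}-g_t)W_{t-j}+G_{t-1}(g_{t-1}-g_t)W_{t-1}.
\]
For $j\le(t-N)/2$ use $|g_{t-j}-g_t|\le Cn^{2\epsilon}jt^{-3/2}$. For the other $j$, use $|\pi_j|\le Cj^{-1-\kappa}$ and $\sum_{N<u\le t}u^{-1/2}\le2(t-N)t^{-1/2}$. The $L^2$ norm of the right-hand side is thus $O(n^{2\epsilon}t^{-1/2}(t-N)^{-\kappa})$. The sum over $t$ of its square is $O(n^{4\epsilon}N^{-2\kappa})$, which is negligible.

The terms $F_t$ with $\tau<t\le N$ contribute $O(n^{2\epsilon}N^{-1/4})$ to $\|f^\tau\|_2$, and the contribution of \eqref{eq:taylor} is $O(n^{\epsilon-\kappa})$. So, with $y'=y\one_{\{\tau<\infty\}}$, the norm $\|\mathcal Ay'-f^\tau\|_2$ is negligible. By Lemma~\ref{l:stab}, so is $\|\bar x-y'\|_2$.

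\emph{Conclusion.} When $|\bar x_t|\le\delta$, uniformly on $\mathcal B_n$,
\[
\ell(\xi_t-\bar x_t)-\ell(\xi_t)=-\psi_t\bar x_t+\tfrac12\psi_t'\bar x_t^2+O(\delta H_t|\bar x_t|^2).
\]
The sum of the remainders has mean $O(\delta\|\bar x\|_2^2)$. The $\mathbb S$-valued martingale $\sum_t\psi_t(\bar x_t-y'_t)$ has $L^2$ norm $O(\|\bar x-y'\|_2)$. Finally, $\E\sum_t\psi_t'|\bar x_t^2-y_t'^2|\le C\|\bar x-y'\|_2\|\bar x+y'\|_2$. All three are negligible, and Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{l:ident}
If $\beta\ne\beta_0$, then $M_t(\beta)$ is not almost surely constant. The same is true of $h^\top\nabla M_t(\beta_0)$ if $h\ne0$. The matrix $\Sigma$ is positive definite.
\end{lem}

\begin{proof}
The series in $M_t(\beta)$ is $\F_{t-2}$-measurable, because $\pi_0(\beta)=1$. If $M_t(\beta)$ is constant, then so is $G_{t-1}(\beta)-G_{t-1}$, which forces $(\theta,\gamma)=(\theta_0,\gamma_0)$. The series is then constant. Since $X$ has a positive spectral density, $\pi_j(\beta)=\pi_j$ for all $j$. The behaviour at $z=1$ identifies $d$, and Assumption~\ref{a:2} identifies $\Phi$ and $\Psi$.

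For a directional derivative, the same argument leads to $\dot d\log(1-z)+\dot\Phi/\Phi-\dot\Psi/\Psi=0$. Hence $\dot d=0$, and $\dot\Phi=\dot\Psi=0$ by Assumption~\ref{a:2}. Finally, $h^\top\dot X_0=0$ implies $h^\top U_0=0$ by \eqref{eq:dot}, and therefore $h=0$.
\end{proof}

\begin{lem}\label{l:quad}
With $h=D_n^{-1}(\vartheta-\vartheta_0)$ we have, uniformly on $\mathcal B_n$,
\[
Q_n(\vartheta)-Q_n(\vartheta_0)=\tfrac12h^\top I_nh-h^\top S_n+o_P(1),
\]
where $I_n$ converges in probability to a positive definite matrix and $S_n=O_P(1)$. Any estimator with $D_n^{-1}(\hat\vartheta_n-\vartheta_0)=I_n^{-1}S_n+o_P(1)$ satisfies \eqref{eq:clt}. These statements also hold conditionally on any event of positive probability.
\end{lem}

\begin{proof}
If $d=0$, then $u_t$ is geometrically small, and the result follows from the ergodic theorem and the martingale central limit theorem.

Let $d>0$. For $t>N$ we have $y_t=h^\top T_t+R_tV_t$, with $T_t=n^{-1/2}(\dot X_t,n^dA_tV_t)$. Thus
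\[
I_n=\sum_{t>N}\psi_t'T_tT_t^\top,\qquad S_n=\sum_{t>N}\psi_tT_t-\sum_{t>N}\psi_t'R_tV_tT_t .
\]
By \eqref{eq:A} and the ergodic theorem, $I_n$ converges to $\E[\psi_0']\int_0^1\E[T(x)T(x)^\top]\,dx$, where $T(x)=(\dot X_0,a_0x^{-d}V_0)$. This matrix is positive definite, because $\Sigma$ is and $x^{-d}$ is not constant.

The first sum in $S_n$ is bounded in $L^2$. Each coordinate of the second one has the form $\sum_{t>N}g_tz_t$, where $z_t$ is stationary, ergodic and integrable, and $g_t=n^{-1/2}R_t$ or $g_t=n^{d-1/2}A_tR_t$. Summation by parts bounds it by
\begin{equation}\label{eq:abel}
\sup_{t\ge N}\Big|\frac1t\sum_{u\le t}z_u\Big|\ \Big(N|g_{N+1}|+n|g_n|+\sum_{t<n}t|g_{t+1}-g_t|\Big).
\end{equation}
The second factor is bounded in $L^1$ by \eqref{eq:A} and \eqref{eq:R}. Hence $S_n=O_P(1)$.

Let $\dot X_t^\perp$ be the residual of the $\beta$-part of $\dot X_t$ after its $L^2$ projection on $V_t$, and let $\Sigma^\perp=\E[\dot X_0^\perp\dot X_0^{\perp\top}]$. Replacing the $\beta$-part of $\dot X_t$ by $\dot X_t^\perp$ changes only the $\omega$-coordinate of $h$, and makes the limit of $I_n$ block diagonal. Moreover $z_t=\psi_t'V_t\dot X_t^\perp$ has mean zero, so the corresponding bound \eqref{eq:abel} is $o_P(1)$. Therefore
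\[
\sqrt n(\hat\beta_n-\beta_0)=(\E[\psi_0']\,\Sigma^\perp)^{-1}\,n^{-1/2}\sum_{t\le n}\psi_t\dot X_t^\perp+o_P(1).
\]
Since $(\Sigma^\perp)^{-1}=[\Sigma^{-1}]_{\beta\beta}$, the martingale central limit theorem gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}

Fix $s$, take $a<1/2-d$, and put $\rho_n=n^{\epsilon+d-1/2}$. For small $\epsilon$ we have $N\rho_n\to0$. We prove that, conditionally on $\mathcal T_s$,
\begin{gather}
\sup_{\mathcal B_n}|L_n(\vartheta,s)-L_n(\vartheta_0,s)-Q_n(\vartheta)+Q_n(\vartheta_0)|=o_P(1),\label{eq:L1}\\
L_n(\vartheta_0,s)-\sum_{t\le n}\ell(\xi_t)=O_P(\log n).\label{eq:L2}
\end{gather}
The theorem follows from \eqref{eq:L1} with $s=1$ and Lemma~\ref{l:quad}.

Let $x_t\in\mathbb S$ and $e_t\in\mathbb R$ be the errors of the recursion started at $s$, with parameters $\vartheta(\cdot)$ and $\vartheta_0$. Since $e_t\to0$ on $\mathcal T_s$, it suffices to work on $\{\sup_{t\ge\tau}|e_t|\le\delta_0/2\}$ for a fixed $\tau>s$. Finitely many steps of the recursion depend smoothly on $\vartheta$. Hence $|e_t|\le K$ and $|x_t-e_t|\le K\rho_n$ for $t\le\tau$, for some finite $\F_{\tau-1}$-measurable $K$. We may assume that $K$ is bounded, by multiplying all sequences by the indicator of $\{K\le K_0\}$ and letting $K_0\to\infty$ at the end.

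Let $\bar x$ and $\bar e$ solve the truncated equations, with $\delta=\delta_0$ and right-hand sides \eqref{eq:restart}. Then $\bar e_t=e_t$ for $t\ge\tau$. By Lemma~\ref{l:stab} and \eqref{eq:R}, $\|\bar e\|_2^2=O(\log n)$ on $[1,n]$. Since $\ell(\xi_t-e_t)-\ell(\xi_t)=-\psi_te_t+O(H_te_t^2)$ for $t\ge\tau$, this proves \eqref{eq:L2}.

At each time, the two right-hand sides differ by $O(\rho_n)$ in $L^2$. The two operators applied to $\bar e$ differ by $O(n^{\epsilon-1/2}\|\bar e\|_2)$. So Lemma~\ref{l:stab} gives $\|\bar x-\bar e\|_2=O(\sqrt N\rho_n)$ on $[1,N]$. With high probability, therefore, $|\bar x_t|\le\delta_0$ and $\bar x_t=x_t$ on $[\tau,N]$, and $\sum_{t\le N}|x_t|^2\le n^\epsilon$. Furthermore,
\[
\sup_{\mathcal B_n}\sum_{t\le N}|\ell(\xi_t-x_t)-\ell(\xi_t-e_t)|\le O_P(\rho_n)+C\sum_{\tau\le t\le N}H_t|\bar x_t-\bar e_t|=O_P(N\rho_n).
\]
Proposition~\ref{p:exp} takes care of the terms $t>N$, and \eqref{eq:L1} follows. \qed

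\subsection{Proof of Theorem~\ref{t:global}}

Call candidate a pair $(\vartheta,s)$ examined in Step~1, and let $x_t$ denote its errors. The number of candidates is polynomial in $n$. Put $\Lambda(x)=\min(x^2,|x|)$.

\subsubsection*{First step: the selected candidate has small errors}

We claim that there are $c,A_1>0$ such that, with high probability, all candidates satisfy
\begin{equation}\label{eq:glob}
L_n(\vartheta,s)-\sum_{t\le n}\ell(\xi_t)\ge c\sum_{t\le n}\Lambda(x_t)-(\log n)^{A_1}.
\end{equation}
The function $\ell$ is strictly convex and $\ell'$ takes both signs, so $\ell(v)\ge c_1|v|-C$. By \eqref{eq:exp}, we can choose a power $K$ of $\log n$ such that $|\E[\psi_0\one_{\{|\psi_0|\le K\}}]|\le n^{-3}$ and, with high probability,
\[
\max_{t\le n}\big(|\xi_t|+|\psi_t|+|\ell(\xi_t)|\big)\le K .
\]
On this event, $\ell(\xi_t-x)-\ell(\xi_t)\ge c_1|x|/2$ for $|x|>K^2$. For $|x|\le K^2$, convexity gives
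\[
\ell(\xi_t-x)-\ell(\xi_t)\ge q_t(x):=-\psi_t\one_{\{|\psi_t|\le K\}}\,x+c_2\Lambda(x)\one_{\{|\xi_t|\le1\}}.
\]
For small $c>0$, the variable $q_t(x)-c\Lambda(x)$ has mean at least $c\Lambda(x)-n^{-2}$. It is $O(K^3)$, and its second moment is $O(K^4\Lambda(x))$. Hence, for large $n$,
\[
\E\big[\exp\{-K^{-5}(q_t(x)-c\Lambda(x))\}\big]\le\exp(n^{-2}).
\]
Since $x_t$ is predictable, the exponential Markov inequality applies to the sum over $\{t:|x_t|\le K^2\}$. This sum is at least $-K^5\log^2n$, except with probability $2e^{-\log^2n}$. A union bound proves \eqref{eq:glob}.

The grid contains a point at which $D_n^{-1}(\vartheta-\vartheta_0)$ is bounded. By Theorem~\ref{t:inv}, \eqref{eq:L1}, \eqref{eq:L2} and Lemma~\ref{l:quad}, the minimum of the left-hand side of \eqref{eq:glob} is at most $\log^2n$ with high probability. Thus the selected candidate satisfies
\begin{equation}\label{eq:small}
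\sum_{t\le n}x_t^2\le\lambda_n:=(\log n)^A
\end{equation}
for some $A$, with high probability. This is the last assertion of the theorem.

\subsubsection*{Second step: small errors localize the parameter}

We show that, with high probability, every candidate satisfying \eqref{eq:small} has
\begin{equation}\label{eq:loc}
|D_n^{-1}(\vartheta-\vartheta_0)|\le C\sqrt{\lambda_n}.
\end{equation}
Let $T$ be the set of $t\in[n/2,n)$ such that $|x_{t-1}|\le1$ and $|x_t|\le1$. It misses at most $2\lambda_n$ points of this interval. By \eqref{eq:err} and the Cauchy--Schwarz inequality, as long as $n^{-1}\sum_{t\le n}Z_t^2\le C$,
\begin{equation}\label{eq:F}
\frac1n\sum_{t\in T}\big(|F_t(\vartheta)|+|F_{t+1}(\vartheta)|\big)\le C\sqrt{\lambda_n/n}.
\end{equation}
By \eqref{eq:coef}, $F_{t+1}(\vartheta)-F_t(\vartheta)$ differs from $M_{t+1}(\beta)-M_t(\beta)$ by a term whose supremum over $\Theta$ has mean $O(1/t)$.

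Consider the ratio $\{M_{t+1}(\beta)-M_t(\beta)\}/|\beta-\beta_0|$. It extends continuously to the compact set obtained by replacing $\beta_0$ with the sphere of directions at $\beta_0$, and it has a square integrable envelope. By Lemma~\ref{l:ident} and ergodicity, its absolute value has positive mean at every point of this set. The uniform ergodic theorem applies, and the Cauchy--Schwarz inequality shows that the missing times do not matter. So, with high probability,
\[
\frac1n\sum_{t\in T}|M_{t+1}(\beta)-M_t(\beta)|\ge c|\beta-\beta_0|\quad\text{for all }\beta .
\]
Together with \eqref{eq:F}, this gives $|\beta-\beta_0|\le C\sqrt{\lambda_n/n}$.

Next, $F_t(\vartheta)-(\omega-\omega_0)-(\mu-\mu_0)A_t-R_t$ is bounded by $|\beta-\beta_0|$ times a stationary integrable sequence. By \eqref{eq:F} and \eqref{eq:R}, with high probability,
\[
\frac1n\sum_{t\in T}|\omega-\omega_0+(\mu-\mu_0)A_t|\le C\sqrt{\lambda_n/n}.
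\]
If $d=0$, then $A_t$ is geometrically small. If $d>0$, then $n^dA_{[nx]}\to a_0x^{-d}$ uniformly on $[1/2,1]$, and this limit is not constant. In both cases \eqref{eq:loc} follows.

\subsubsection*{Third step: conclusion}

The number of candidates satisfying \eqref{eq:loc} is at most a power of $\log n$. Each of them defines, as in Step~2, a predictable $\mathbb S$-valued error sequence to which Proposition~\ref{p:exp} applies with $a=1/2$. By a union bound, its conclusion holds for all of them with high probability. By \eqref{eq:small}, it thus applies to the selected candidate. Up to an additive term which does not depend on $\vartheta$, the criterion of Step~2 therefore equals $Q_n+o_P(1)$, uniformly on $\mathcal B_n$.

By \eqref{eq:loc}, the set searched in Step~2 is, with high probability, contained in $\mathcal B_n$, and it contains $\{|D_n^{-1}(\vartheta-\vartheta_0)|\le C\}$ for any given $C$. Hence $D_n^{-1}(\hat\vartheta_n-\vartheta_0)=I_n^{-1}S_n+o_P(1)$, and Lemma~\ref{l:quad} concludes the proof. \qed

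\appendix
\section{Fractional filters and martingales}

\subsection{Coefficients}
The coefficients of $\Phi/\Psi$, of its inverse and of their derivatives in $\beta$ decay geometrically. The following bounds result from this and from the asymptotics of binomial coefficients. Take $\kappa\in(0,1/2)$, smaller than $\min_\Theta d(\beta)$ in the long memory case. For every multi-index $\alpha$, uniformly on $\Theta$,
\begin{equation}\label{eq:coef}
|\partial_\beta^\alpha\pi_j(\beta)|\le C_\alpha(1+j)^{-1-\kappa},\qquad|\pi_{j+1}(\beta)-\pi_j(\beta)|\le C(1+j)^{-2}.
\end{equation}
If $d>0$, the $i$-th differences of $\pi_j$ and $c_j$ are $O(j^{-1-d-i})$ and $O(j^{d-1-i})$ respectively, for $i=0,1,2$, and
\begin{equation}\label{eq:A}
A_t\sim a_0t^{-d},\qquad a_0=\frac{\Phi(1)}{\Psi(1)\Gamma(1-d)}>0,\qquad A_{t+1}-A_t=\pi_t .
\end{equation}
If $d=0$, all these sequences decay geometrically.

\subsection{The presample term}
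Let $R_t=\sum_{j\ge t}\pi_j(X_{t-j}-\mu_0)$ and $2\le p\le p_0$. For every $\epsilon>0$, there is a finite $\F_0$-measurable variable $K_\epsilon$ such that
\begin{gather}
\E[|R_t|^p]^{1/p}+t\,\E[|R_{t+1}-R_t|^p]^{1/p}\le Ct^{-1/2},\label{eq:R}\\
|R_t|+t|R_{t+1}-R_t|\le K_\epsilon t^{-1/2+\epsilon}.\label{eq:Rpath}
\end{gather}
For $d=0$ this is clear, and the decay is geometric. For $d>0$, let $B_i=\sum_{-i<u\le0}(X_u-\mu_0)$. Its variance is $O(i^{2d+1})$, so its $L^p$ norm is $O(i^{d+1/2})$ by \eqref{eq:rio} below. By dyadic chaining and the Borel--Cantelli lemma, $B_i=O(i^{d+1/2+\epsilon})$ almost surely. Both bounds now follow from $R_t=\sum_{i\ge1}(\pi_{t+i-1}-\pi_{t+i})B_i$.

\subsection{Inequalities and limit theorems}
For martingale differences $d_j$ with values in a Hilbert space, and $r\ge2$,
\begin{equation}\label{eq:rio}
\E\Big[\Big|\sum_jd_j\Big|^r\Big]^{2/r}\le(r-1)\sum_j\E[|d_j|^r]^{2/r}.
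\end{equation}
The real case is in \cite{Rio}. In general, if $\E[B\mid A]=0$, the function $x\mapsto\E[|A+xB|^r]^{2/r}$ has derivative $0$ at the origin. By H\"older's inequality, its second derivative is at most $2(r-1)\E[|B|^r]^{2/r}$. Induction gives \eqref{eq:rio}.

We also use two classical limit theorems. Sums of stationary ergodic square integrable martingale differences satisfy the central limit theorem, also conditionally on any event of positive probability \cite[Chapter~3]{HH}. Averages of a stationary ergodic sequence of continuous functions on a compact metric space converge uniformly, almost surely, if the sequence has an integrable envelope \cite{Rao}.

\end{document}
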